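\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On volume functions and nef cones of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
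The volume function of a Mori dream space is polynomial on each Mori chamber. For surfaces and for toric varieties the polynomial changes at every wall. We show that this fails for Fano manifolds, already at the boundary of the nef cone. In each dimension $n\geq 8$ we construct a Fano manifold of Picard rank two which has a flip, and on which nevertheless $h^0(D)=\chi(D)$ for all movable divisors $D$. As a consequence we obtain Fano manifolds with the same volume function and the same canonical class but with different nef cones. In the opposite direction, we prove that up to dimension four the volume function of a Fano manifold determines its nef cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \textit{volume} of a divisor $D$ on a projective variety $X$ of dimension $n$ is the limit $\vol(D)$ of $n!\,h^0(X,mD)/m^n$. It extends to a continuous function on $N^1(X)$, equal to $D^n$ on the nef cone \cite[Section 2.2.C]{La04}. If $X$ is a \textit{Mori dream space} in the sense of Y.~Hu and S.~Keel \cite{HK00}, for instance a Fano manifold \cite[Corollary 1.3.2]{BCHM10}, then the volume is a polynomial on each Mori chamber. Merging the chambers that carry the same polynomial we get a coarser subdivision of $\Eff(X)$, which we call the \textit{volume decomposition}.

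The two decompositions agree for surfaces, by the work of T.~Bauer, A.~K\"uronya and T.~Szemberg \cite{BKS04}, and for toric varieties, by a theorem of M.~Hering, A.~K\"uronya and S.~Payne \cite[Appendix A]{HKP06}. In these cases the birational geometry of $X$ can be found by counting sections. We refer to \cite{CLS26} for recent work on the relation between global sections and birational geometry. On an arbitrary projective variety T.~de Fernex, A.~K\"uronya and R.~Lazarsfeld \cite{dFKL07} proved that a class is ample exactly when all the higher asymptotic cohomological functions vanish around it. The difference $D^n-\vol(D)$ only records their alternating sum.

It is known that a flop may leave no trace on the volume. On a hyperk\"ahler manifold the volume is a constant times a power of the Beauville--Bogomolov form on the whole movable cone \cite[Section 4]{Bo04}. On a Fano manifold, however, all extremal contractions are $K$-negative. In this paper we settle the following question, which as far as we know was open.

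\begin{quote}
\textit{Is the nef cone of a Fano manifold always a chamber of the volume decomposition? Is it at least determined by the volume function together with the canonical class?}
\end{quote}

Both answers are negative. In Section \ref{sec:main} we construct a flip which is missed not only by the volume but by the whole Hilbert function of the Cox ring.

\begin{thm}\label{th1}
Let $\mathcal S$ be the homogeneous coordinate ring of the spinor tenfold, in the coordinates $p_0,p_{ij},q_i$ of \eqref{spin}, and let $n\geq 8$. Grade $\mathcal S[x_1,\dots,x_{n-2}]$ by $\deg x_i=(0,1)$ and $\deg y=(1,w(y))$, where the weight $w(y)$ of a spinor coordinate $y$ is given by the table
\[
\begin{array}{c|c|c|c|c|c}
w & -1 & 0 & 1 & 2 & 3\\ \hline
y & p_0,\,p_{45} & p_{24},\,p_{25},\,p_{34},\,p_{35} & p_{14},\,p_{15},\,p_{23},\,q_1 & p_{12},\,p_{13},\,q_2,\,q_3 & q_4,\,q_5
\end{array}
\]
Let $f_1,\dots,f_6$ be general elements of degrees $(1,1),(1,2),(1,2),(1,2),(1,3),(1,3)$. Then
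\[
R=\frac{\mathcal S[x_1,\dots,x_{n-2}]}{(p_0,f_1,\dots,f_6)}
\]
is the Cox ring of a Fano manifold $X$ of dimension $n$ and Picard rank two. The manifold $X$ has a small contraction, so that $\Nef(X)\subsetneq\Mov(X)$, but
\[
h^0(X,D)=\chi(X,D)\qquad\text{and}\qquad \vol(D)=D^n
\]
for every divisor $D\in\Mov(X)$. The cone $\Eff(X)$ has three Mori chambers and two volume chambers.
\end{thm}

The ring $R$ is an instance of the weighted spinor format of A.~Corti and M.~Reid \cite{CR02}, and $X$ is fibered over $\PP^{n-3}$ in Fano $3$-folds of genus seven. The exceptional locus of the small contraction is the disjoint union of a $\PP^{n-4}$ and a quadric of dimension $n-3$.

In Section \ref{sec:pairs} we compare $X$ with the blow-up of a linear section of the spinor tenfold along a surface. This answers the second part of the question.

\begin{thm}\label{th2}
For every $n\geq 8$ there are Fano manifolds $X,X'$ of dimension $n$ and an isomorphism $\phi\colon\Pic(X)\to\Pic(X')$ such that
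\[
\vol_X=\vol_{X'}\circ\,\phi\qquad\text{and}\qquad \phi(\Nef(X))\subsetneq\Nef(X').
\]
For $n\geq 9$ we can also arrange that $\phi(K_X)=K_{X'}$. For $n=8,9$ the examples have Picard rank two.
\end{thm}

Some lower bound on the dimension is necessary, as we show in Section \ref{sec:low}.

\begin{thm}\label{th3}
Let $X$ be a Fano manifold of dimension at most four. Then $\Nef(X)$ is a volume chamber, and it is determined by the function $\vol\colon N^1(X)\to\mathbb R$ alone.
\end{thm}

We do not know what happens in dimensions five, six and seven. Nor do we know whether two Fano manifolds with different nef cones can have the same function $h^0$, see Remark \ref{last}.

We work over $\mathbb C$. A Fano manifold is a smooth projective variety with ample anticanonical class, and $\langle u,v\rangle$ is the convex cone spanned by two classes $u,v$.

\section{Mori chamber and volume decompositions}\label{sec:prel}
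Let $X$ be a $\mathbb Q$-factorial Mori dream space of dimension $n\geq 2$. By \cite[Proposition 1.11]{HK00} each maximal Mori chamber $\mathcal C$ comes from a birational contraction $g\colon X\dashrightarrow Y$ to a $\mathbb Q$-factorial projective variety. It is spanned by $g^*\Nef(Y)$ and by the divisors contracted by $g$, and it lies in $\Mov(X)$ exactly when $g$ is small. On $\mathcal C$ the volume is given by the polynomial
\[
P_{\mathcal C}(D)=(g_*D)^n.
\]
In Picard rank two every wall is spanned by the degree of a generator of the Cox ring, see \cite[Section 3.3.4]{ADHL15}.

\begin{Definition}
A \textit{volume chamber} of $X$ is the union of all the maximal Mori chambers $\mathcal C$ with a given polynomial $P_{\mathcal C}$. A polynomial $P$ on $N^1(X)$ is \textit{degenerate} if its derivative $\partial_vP$ is identically zero for some $v\neq 0$.
\end{Definition}

The volume function always recognizes the movable cone.

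\begin{Lemma}\label{mov}
A maximal Mori chamber $\mathcal C$ lies in $\Mov(X)$ if and only if $P_{\mathcal C}$ is non-degenerate.
\end{Lemma}
\begin{proof}
If $g$ contracts a divisor $E$ then $\partial_EP_{\mathcal C}=0$. If $g$ is small we identify $N^1(X)$ with $N^1(Y)$. Then $\partial_vP_{\mathcal C}=0$ means that $v\cdot D^{n-1}=0$ on $Y$ for all $D$. Hence $v\cdot A^{n-1}=v^2\cdot A^{n-2}=0$ for an ample class $A$ on $Y$, and $v=0$ by the Hodge index theorem.
\end{proof}

In Picard rank two, and for complete intersection Cox rings, there is a simple test for a wall to be visible. We will need it only in Remark \ref{incomp}.

\begin{Proposition}\label{ci}
Assume that $\Cl(X)=\ZZ^2$ and that the Cox ring of $X$ is a complete intersection, with generators of degrees $w_i$ and relations of degrees $d_j$. A ray $\tau$ in the interior of $\Eff(X)$ separates two volume chambers if and only if
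\[
\#\{i: w_i\in\tau\}>\#\{j: d_j\in\tau\}.
\]
\end{Proposition}
\begin{proof}
Let $\xi$ be a linear form which is positive on $\Eff(X)\setminus\{0\}$. We have
\[
\sum_D h^0(X,D)e^{-\epsilon\xi(D)}=\frac{\prod_j(1-e^{-\epsilon\xi(d_j)})}{\prod_i(1-e^{-\epsilon\xi(w_i)})}.
\]
Multiplying by $\epsilon^{n+2}$ and letting $\epsilon\to 0$ we find that the Laplace transform $\int\vol(D)e^{-\xi(D)}dD$ equals $n!\prod_j\xi(d_j)/\prod_i\xi(w_i)$. It has a pole along $\tau^\perp$ exactly when the stated inequality holds.

Let $u_0,\dots,u_m$ span the rays of the Mori chamber decomposition, in order. Write $\vol=\sum_{k<m}P_k\mathbf 1_{\langle u_k,u_m\rangle}$, where $P_k$ is the jump of the volume polynomial at $u_k$. If $P_k(\alpha u_k+\beta u_m)=\sum_l c_l\alpha^l\beta^{n-l}$, the transform of the $k$-th summand is a positive multiple of
\[
\sum_l\frac{c_l\,l!\,(n-l)!}{\xi(u_k)^{l+1}\xi(u_m)^{n-l+1}}.
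\]
So there is a pole along $\tau^\perp$ exactly when $\tau$ is spanned by some $u_k$ with $P_k\neq0$.
\end{proof}

\section{Fano manifolds of dimension at most four}\label{sec:low}
A smooth projective variety of dimension at most three has no small $K$-negative extremal contraction \cite{Mo82}. In dimension four we use the following theorem of Y.~Kawamata \cite{Ka89}. The exceptional locus of a small $K$-negative elementary contraction of a smooth projective $4$-fold $Y$ is a disjoint union of planes with normal bundle $\mathcal O(-1)^{\oplus2}$. The flip $Y^+$ is smooth, and it is obtained by blowing up these planes and contracting each exceptional divisor $E_k\cong\PP^2\times\PP^1$ onto $\PP^1$.

\begin{Lemma}\label{flip4}
In this situation let $\ell_k$ be a line in the $k$-th plane, and let $D^+$ be the transform of a class $D\in N^1(Y)$. Then
\[
(D^+)^4=D^4-\sum_k(D\cdot\ell_k)^4.
\]
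\end{Lemma}
\begin{proof}
Let $p,q$ be the maps from the blow-up to $Y,Y^+$, let $h_1,h_2$ be the hyperplane classes of the factors of $E_k$, and set $d_k=D\cdot\ell_k$. On $E_k$ the classes $E_k$ and $p^*D$ restrict to $-h_1-h_2$ and $d_kh_1$. Therefore $q^*D^+=p^*D+\sum_k d_kE_k$, and this class restricts to $-d_kh_2$. We get
\[
(D^+)^4-D^4=\sum_k d_k\sum_{i=0}^3(d_kh_1)^i(-d_kh_2)^{3-i}=-\sum_kd_k^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume $n=\dim X\geq2$. Let $\mathcal C\neq\Nef(X)$ be a maximal Mori chamber in $\Mov(X)$. The corresponding small modification is a composition of $K$-negative flips. This is well known, see for instance \cite{Ca13}, and we recall the argument.

The segment joining $-K_X$ to a general point $D_0\in\mathcal C$ lies in the interior of $\Mov(X)$, and it meets the walls transversally at points of their relative interiors. Each crossing is the flip of a small elementary contraction. Along the segment the degree on the contracted curves is an affine function which passes from positive to negative values. Hence it is positive at $-K_X$.

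For $n\leq 3$ it follows that $\mathcal C$ does not exist. For $n=4$ all the intermediate models are smooth, and Lemma \ref{flip4} shows that $D^4-P_{\mathcal C}(D)$ is a non-empty sum of fourth powers of non-zero linear forms.

Together with Lemma \ref{mov} this proves that $\Nef(X)$ is the only Mori chamber with polynomial $D^n$. It also proves that $D^n$ is pointwise the largest of the non-degenerate polynomials which agree with $\vol$ on some non-empty open set. Thus $\vol$ determines the polynomial $D^n$, and then its volume chamber $\Nef(X)$.
\end{proof}

\section{Fano manifolds of Picard rank two}\label{sec:main}
This section contains the proof of Theorem \ref{th1}. Let $(p_{ij})$ be a skew-symmetric $5\times5$ matrix of variables, and let $\Pf_i$ be the Pfaffian obtained by deleting its $i$-th row and column. The spinor tenfold $\mathbb S\subset\PP^{15}$ is defined by
\begin{equation}\label{spin}
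p_0q_i=(-1)^{i+1}\Pf_i,\qquad\sum_{j=1}^5p_{ij}q_j=0,\qquad i=1,\dots,5.
\end{equation}
We use the following standard facts, see \cite{Mu95} and \cite[Section 4]{CR02}. The variety $\mathbb S$ is homogeneous under $\Spin(10)$, it has degree $12$, its Picard group is generated by $\mathcal O(1)$, and $\omega_{\mathbb S}=\mathcal O(-8)$. Its coordinate ring $\mathcal S$ is Gorenstein of dimension $11$. Over the polynomial ring $P$ in the sixteen coordinates it has the equivariant resolution
\begin{equation}\label{res}
0\to P(-8)\to V\otimes P(-6)\to S'\otimes P(-5)\to S''\otimes P(-3)\to V\otimes P(-2)\to P
\end{equation}
where $V$ is the vector representation and $S',S''$ are the two half-spin representations.

\begin{Lemma}\label{chart}
The chart $\{p_{ij}=1\}$ of $\mathbb S$ is an affine space with coordinates $p_0$ and $p_{ik},p_{jk},q_k$ for $k\neq i,j$.
\end{Lemma}
\begin{proof}
By symmetry we may take $\{i,j\}=\{1,2\}$. The Pfaffian equations of index $3,4,5$ express $p_{45},p_{35},p_{34}$ in terms of the ten listed coordinates, and the equations $\sum_kp_{1k}q_k=\sum_kp_{2k}q_k=0$ do the same for $q_2,q_1$. So the chart is a closed subscheme of $\mathbb A^{10}$ of dimension ten.
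\end{proof}

Set $a=n-2\geq 6$. Let $Z$ be the quotient of $(\mathbb C^a\setminus\{0\})\times(\mathbb C^{16}\setminus\{0\})$ by the free action of $(\mathbb C^*)^2$ given by the grading in Theorem \ref{th1}. It is a $\PP^{15}$-bundle over $\PP^{a-1}$, and we denote by $H$ and $F$ the classes of degree $(1,0)$ and $(0,1)$. With $\lambda=(2,1,1,0,0)$ the weights are
\begin{equation}\label{weights}
w(p_0)=-1,\qquad w(p_{ij})=\lambda_i+\lambda_j-1,\qquad w(q_i)=3-\lambda_i.
\end{equation}
Hence the equations \eqref{spin} are homogeneous, and they define a Zariski locally trivial $\mathbb S$-bundle $\mathbb S_Z\subset Z$ of dimension $a+9$. We set
\[
X=\mathbb S_Z\cap\{p_0=f_1=\dots=f_6=0\},\qquad\overline X=\Spec R.
\]
We write $\widehat X\subset\overline X$ for the open set where $x\neq0$ and some spinor coordinate is non-zero. It is a $(\mathbb C^*)^2$-torsor over $X$.

An element of degree $(1,k)$ has the form $\sum_yg_y(x)\,y$, where $y$ runs through the spinor coordinates of weight at most $k$ and $g_y$ is a form of degree $k-w(y)$. In particular the coordinates of weight exactly $k$ have constant coefficients. The degrees of $f_1,\dots,f_6$ are chosen so that the following holds.

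\begin{Lemma}\label{empty}
\leavevmode
\begin{itemize}
\item[(i)] If all the $p_{ij}$ vanish at a point of $\overline X$, then all the spinor coordinates vanish there.
\item[(ii)] The same conclusion holds if all the spinor coordinates of weight at most one vanish.
\item[(iii)] We have $\dim(\overline X\cap\{x=0\})\leq6$. Hence $\dim(\overline X\setminus\widehat X)\leq n-2$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) The equation $f_1$ gives $q_1=0$. Then $f_2,f_3,f_4$ become general linear forms in $q_2,q_3$, so these vanish. Finally $f_5,f_6$ become general linear forms in $q_4,q_5$.

(ii) The equations $f_2,f_3,f_4$ put $(p_{12},p_{13},q_2,q_3)$ on a general line through the origin of $\mathbb C^4$, while \eqref{spin} gives $p_{12}q_2+p_{13}q_3=0$. So these four coordinates vanish, and $f_5,f_6$ give $q_4=q_5=0$.

(iii) For $x=0$ the six equations express $q_1,\dots,q_5$ linearly in terms of the $p_{ij}$, and impose one non-trivial linear relation on $p_{12},p_{13}$. Since $p_0=0$, the $p_{ij}$ satisfy the Pl\"ucker equations. Thus $\overline X\cap\{x=0\}$ embeds in a hyperplane section of the seven-dimensional affine cone over the Grassmannian of lines in $\PP^4$. The remaining part of $\overline X\setminus\widehat X$ is the space $\mathbb C^a$ of the variables $x_i$.
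\end{proof}

\begin{Proposition}\label{cox}
The scheme $X$ is a smooth irreducible variety of dimension $n$ with $\Pic(X)=\ZZ H\oplus\ZZ F$ and with Cox ring $R$. Moreover $p_0,f_1,\dots,f_6$ is a regular sequence in $\mathcal S[x_1,\dots,x_a]$.
\end{Proposition}
\begin{proof}
Let $U\subset\mathbb S_Z$ be the open set where some $p_{ij}$ is non-zero and some spinor coordinate of weight at most one is non-zero. By Lemma \ref{empty} we have $X\subset U$. For $k\geq1$ the elements of degree $(1,k)$ have no common zero on $U$, and $U\cap\{p_0=0\}$ is a smooth divisor by Lemma \ref{chart}. By Bertini's theorem $X$ is either empty or smooth of pure dimension $a+2=n$.

Every component of $\overline X$ has dimension at least $11+a-7=n+2$, so it meets $\widehat X$ by Lemma \ref{empty}(iii). Hence $\overline X$ has pure dimension $n+2$, the sequence is regular, and $R$ is Cohen--Macaulay. The singular locus of $\overline X$ lies in $\overline X\setminus\widehat X$, so it has codimension at least four, and $R$ is normal. Giving degree $2i+j$ to $R_{(i,j)}$ makes $R$ positively graded. Therefore $\overline X$ is connected and $R$ is a domain.

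Next we show that $p_{45}$ is a prime element of $R$. Let $W\subset U$ be the locus where $p_0$ and all the $p_{i4},p_{i5}$ vanish. In a chart $\{p_{i4}\neq0\}$ or $\{p_{i5}\neq0\}$ with $i\leq3$, the functions $p_0,p_{45}$ are among the coordinates of Lemma \ref{chart}. So $U\cap\{p_0=p_{45}=0\}$ is smooth of codimension two outside $W$. The set $W$ is covered by the charts $\{p_{ij}\neq0\}$ with $i,j\leq3$, in which the five coordinates $p_0,p_{i4},p_{i5},p_{j4},p_{j5}$ vanish on it. So $W$ has codimension at least five in $U$.

By Bertini's theorem $X\cap\{p_{45}=0\}$ is then a divisor of $X$ which is smooth outside a subset of codimension at least four in $X$. Thus $R/(p_{45})$ is Cohen--Macaulay of dimension $n+1$ and, by Lemma \ref{empty}(iii), regular in codimension one. Being normal and positively graded, it is a domain.

Since $p_{45}$ has degree one for the first grading, we have $R[p_{45}^{-1}]\cong A[p_{45}^{\pm1}]$ with $A=R/(p_{45}-1)$. By Lemma \ref{chart} the ring $A$ is a complete intersection. It is regular in codimension three because $R$ is, and it is positively graded by $i+j$. By Grothendieck's theorem \cite[Expos\'e XI, Corollaire 3.14]{Gr68} a local complete intersection which is regular in codimension three is factorial. The class group of a positively graded normal domain equals that of its local ring at the vertex \cite[Corollary 10.3]{Fo73}. Hence $A$ and $R[p_{45}^{-1}]$ are factorial. As $p_{45}$ is prime, $R$ is factorial by Nagata's criterion.

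It follows that $\Pic(\widehat X)=0$ and that $\mathcal O(\widehat X)=R$ has only constant units. So $\Pic(X)$ is the character group of $(\mathbb C^*)^2$, and $H^0(X,iH+jF)=R_{(i,j)}$.
\end{proof}

\begin{Proposition}\label{cones}
The variety $X$ is Fano with $-K_X=H+(n-6)F$, and
\[
\Nef(X)=\langle F,H+F\rangle,\qquad\Mov(X)=\langle F,H\rangle,\qquad\Eff(X)=\langle F,H-F\rangle.
\]
Its Mori chambers are $\langle F,H+F\rangle$, $\langle H+F,H\rangle$ and $\langle H,H-F\rangle$. The class $H+F$ defines a small contraction, whose exceptional locus is the disjoint union of $\Pi\cong\PP^{n-4}$ and a quadric $Q$ of dimension $n-3$.
\end{Proposition}
\begin{proof}
The class $F$ is base point free and not ample, and $H+F$ is base point free by Lemma \ref{empty}(ii). The sixteen weights add up to $16$, so $-K_Z$ has degree $(16,16+a)$. By \eqref{weights} the numbers $w(y)-1$ are the weights of the one-parameter subgroup $\lambda$ of $\Spin(10)$. Hence the last term of \eqref{res} is generated in degree $(8,8)$, and $-K_{\mathbb S_Z}$ has degree $(8,8+a)$. The degrees of $p_0,f_1,\dots,f_6$ add up to $(7,12)$. By adjunction
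\[
-K_X=H+(a-4)F=(H+F)+(n-7)F.
\]
This class lies in the interior of $\langle F,H+F\rangle\subseteq\Nef(X)$, so it is ample.

We now compute the base locus of $|H|$. It is the set where all the spinor coordinates of weight at most zero vanish. There the equations \eqref{spin} reduce to
\begin{gather}
p_{14}p_{23}=p_{15}p_{23}=p_{14}q_1=p_{15}q_1=0,\label{e1}\\
p_{23}q_3=p_{12}q_1,\qquad p_{23}q_2=-p_{13}q_1,\label{e2}\\
p_{12}q_2+p_{13}q_3+p_{14}q_4+p_{15}q_5=0.\label{e3}
\end{gather}
By Lemma \ref{empty}(ii) the point $(p_{14}:p_{15}:p_{23}:q_1)\in\PP^3$ is well defined. By \eqref{e1} it lies on one of two skew lines, and $f_1$ cuts out a single general point on each line. We use one factor of the torus to fix the values of these four coordinates. The residual $\mathbb C^*$ acts with weight one on $x_1,\dots,x_a,p_{12},p_{13},q_2,q_3$. The equations $f_2,f_3,f_4$ are general linear forms in these $a+4$ variables, while $f_5,f_6$ express $q_4,q_5$ as quadratic forms in them.

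On the line $p_{14}=p_{15}=0$ the equations \eqref{e2} give two more linear conditions, and they imply \eqref{e3}. We obtain a linear space $\Pi\cong\PP^{a-2}$. On the line $p_{23}=q_1=0$ the equations \eqref{e2} are trivial, and \eqref{e3} defines a quadric $Q\subset\PP^a$. In both cases the only solution with $x=0$ is the zero vector, as in the proof of Lemma \ref{empty}(ii). So all the points of $\Pi$ and $Q$ are points of $X$, and the base locus of $|H|$ is $\Pi\sqcup Q$. In particular $H$ is movable.

On each of $\Pi$ and $Q$ some coordinate of weight one is a nowhere vanishing section of $H+F$. Hence $H+F$ contracts both, and $\Nef(X)=\langle F,H+F\rangle$. Conversely, a curve $C$ with $(H+F)\cdot C=0$ has $H\cdot C=-F\cdot C<0$, so it lies in $\Pi\sqcup Q$.

The degrees of the generators of $R$ span $\langle F,H-F\rangle$. Every element of degree $(i,j)$ with $j<0$ is divisible by $p_{45}$, so $\Mov(X)=\langle F,H\rangle$. Finally, no generator has degree in the interior of $\langle H+F,H\rangle$ or of $\langle H,H-F\rangle$, so these cones are Mori chambers.
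\end{proof}

Three minimal generators of $R$ have degree $H+F$. The key fact is that they produce no pole in the Hilbert series.

\begin{Proposition}\label{hilb}
We have
\[
\sum_{i,j}h^0(X,iH+jF)\,s^it^j=\frac{1+s(1+3t+t^2)+s^2(t+3t^2+t^3)+s^3t^3}{(1-t)^{n-2}(1-s)^3(1-st^{-1})}.
\]
\end{Proposition}
\begin{proof}
Put $z=st$, $\sigma=z+z^{-1}$ and $u=t+t^{-1}$. The subgroup $\lambda$ has weights $\pm\lambda_i$ on $V$. Since $\lambda_5=0$, it has the same weights $w(y)-1$ on both half-spin representations. The corresponding characters are
\begin{align*}
\chi_V&=t^2+2t+4+2t^{-1}+t^{-2}=u^2+2u+2,\\
\chi_S&=2t^2+4t+4+4t^{-1}+2t^{-2}=2u^2+4u.
\end{align*}
By \eqref{res} the Hilbert series of $\mathcal S$ is $N/\prod_y(1-st^{w(y)})$, where
\begin{align*}
N&=1-\chi_Vz^2+\chi_Sz^3-\chi_Sz^5+\chi_Vz^6-z^8\\
&=(1-z^2)\,z^3\,\bigl(\sigma^3-(u^2+2u+4)\sigma+2u(u+2)\bigr)\\
&=(1-z^2)\,z^3\,(\sigma-2)(\sigma-u)(\sigma+u+2)\\
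&=(1-st)^3(1-st^2)(1-s)(1+st)\bigl(1+s(1+t)^2+s^2t^2\bigr).
\end{align*}
By Proposition \ref{cox} the sequence $p_0,f_1,\dots,f_6$ is regular, so the Hilbert series of $R$ is
\[
\frac{N}{(1-t)^{a}(1-st^2)(1-st)^3(1-s)^4(1-st^{-1})}.
\]
Cancelling the common factors and expanding $(1+st)(1+s(1+t)^2+s^2t^2)$ gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Propositions \ref{cox} and \ref{cones} only the claims on $h^0$ and on the volume are left. Let $T_n$ be the blow-up of $\PP^n$ along a plane. Write $H$ for the hyperplane class, $E$ for the exceptional divisor and $F=H-E$, and identify $\Pic(T_n)$ with $\Pic(X)$ accordingly. The Cox ring of $T_n$ is a polynomial ring with $n-2$ variables of degree $F$, three of degree $H$ and one of degree $H-F$. Write the numerator in Proposition \ref{hilb} as $\sum c_{\alpha\beta}s^\alpha t^\beta$. Then for every divisor $D$
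\begin{equation}\label{compare}
h^0(X,D)=\sum_{0\leq\alpha,\beta\leq3}c_{\alpha\beta}\,h^0(T_n,D-\alpha H-\beta F).
\end{equation}
Since $\sum c_{\alpha\beta}=12$, we get
\begin{equation}\label{twelve}
\vol_X=12\vol_{T_n}.
\end{equation}

The variety $T_n$ is a $\PP^3$-bundle over $\PP^{n-3}$. The derived direct image of $iH+jF$ is zero for $-3\leq i\leq-1$, and it is $\Sym^i(\mathcal O^{\oplus3}\oplus\mathcal O(1))\otimes\mathcal O(j)$ for $i\geq0$. Hence $iH+jF$ has no higher cohomology on $T_n$ when $i,j\geq-3$. By \eqref{compare} the function $h^0(X,D)$ is therefore given by a single polynomial on all the integral points of $\langle F,H\rangle=\Mov(X)$.

By Kodaira vanishing this polynomial agrees with $\chi(X,D)$ for ample $D$, so it equals $\chi(X,D)$. Taking leading terms we get $\vol(D)=D^n$ on $\Mov(X)$. The remaining Mori chamber carries a different polynomial by Lemma \ref{mov}.
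\end{proof}

\begin{Remark}
The flip of $\Pi\sqcup Q$ preserves all top intersection numbers of divisors. In Lemma \ref{flip4}, by contrast, all the components of the exceptional locus contribute with the same sign. Note also that by \cite{dFKL07} the higher asymptotic cohomological functions of $X$ cannot all vanish on an open subset of $\langle H+F,H\rangle$, while their alternating sum does. So even on Fano manifolds the ampleness criterion of \cite{dFKL07} cannot be weakened to the vanishing of this sum.
\end{Remark}

\begin{Remark}\label{incomp}
Neither of the volume and stable base locus decompositions refines the other in general. In Picard rank two, the stable base locus in the interior of a chamber other than the nef cone is cut out by the generators whose degrees lie beyond that chamber, as seen from the nef cone \cite[Lemma 5.5]{LMR20}. For the three chambers of $X$ we thus find $\emptyset$, $\Pi\sqcup Q$ and $\{p_{45}=0\}$. So stable base loci separate all the chambers, and the volume does not.

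On the other hand, \cite[Theorem 1.1]{LMR20} gives a Mori dream space with three Mori chambers and two stable base locus chambers. Its Cox ring is a complete intersection with generators on the rays of $(1,0),(2,1),(1,2),(0,1)$ and two relations of degree $(2,2)$. By Proposition \ref{ci} it has three volume chambers.
\end{Remark}

\section{Fano manifolds with the same volume function}\label{sec:pairs}
By \eqref{twelve} the manifold of Theorem \ref{th1} has the volume function of a finite cover of $T_n$ of degree $12$. We now exhibit actual covers of this kind which are Fano.

Let $n\in\{8,9\}$ and let $M\subset\mathbb S$ be a general linear section of dimension $n$. Then $\Pic(M)=\ZZ H$ and $-K_M=(n-2)H$. A general linear projection $M\to\PP^n$ is finite and flat of degree $12$, and the preimage $\Sigma$ of a general plane is a smooth connected surface. Let $M_n$ be the blow-up of $M$ along $\Sigma$, with exceptional divisor $E$, and set $F=H-E$.

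\begin{Lemma}\label{twin}
The variety $M_n$ is a Fano manifold with
\[
-K_{M_n}=H+(n-3)F,\qquad\Nef(M_n)=\langle F,H\rangle,\qquad\vol_{M_n}=12\vol_{T_n}.
\]
The double cover $\widetilde M_9$ of $M_9$ branched along a general member of $|8F|$ is a Fano manifold with Picard group $\ZZ H\oplus\ZZ F$ and
\[
-K_{\widetilde M_9}=H+2F,\qquad\Nef(\widetilde M_9)=\langle F,H\rangle,\qquad\vol_{\widetilde M_9}=24\vol_{T_9}.
\]
\end{Lemma}
\begin{proof}
By flatness $M_n=M\times_{\PP^n}T_n$. So $M_n\to T_n$ is finite of degree $12$, and it induces an isomorphism of Picard groups. This gives the nef cone and the volume. Moreover $-K_{M_n}=(n-2)H-(n-3)E=H+(n-3)F$, which is ample.

The variety $\widetilde M_9$ is smooth by Bertini's theorem, it is finite of degree $24$ over $T_9$, and its anticanonical class is $H+6F-4F$. It remains to compute its Picard group. Consider the fibration $\widetilde M_9\to B$, where $B$ is the double cover of $\PP^6$ branched along a general octic, so that $\Pic(B)=\ZZ F$.

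Each fiber is a linear section of $\mathbb S$ having $\Sigma$ as a hyperplane section. Hence it is Cohen--Macaulay of pure dimension three and smooth along $\Sigma$. All its components meet the connected surface $\Sigma$, so it is integral. It follows that the vertical prime divisors are pulled back from $B$. The Picard group of the geometric generic fiber is $\ZZ H$ by the Lefschetz theorem. Thus $H$ and $F$ generate $\Pic(\widetilde M_9)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
In each case $\phi$ sends $H$ to $H$ and $F$ to $F$. For $n=8$ we take the manifold $X$ of Theorem \ref{th1} and $X'=M_8$, and we apply Proposition \ref{cones}, formula \eqref{twelve} and Lemma \ref{twin}.

For $n=9$ let $Y$ be the ten-dimensional manifold of Theorem \ref{th1}, with Cox ring $R$. Let $X\subset Y$ be the zero locus of a general quadratic form $g(x_1,\dots,x_8)$. The system $|2F|$ is base point free, and the complement of $\widehat X$ in the eleven-dimensional cone $\Spec R/(g)$ has dimension at most seven by Lemma \ref{empty}(iii). So the proof of Proposition \ref{cox} applies unchanged with $g$ added to $f_1,\dots,f_6$. It shows that $X$ is smooth with $\Pic(X)=\ZZ H\oplus\ZZ F$ and with Cox ring $R/(g)$.

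The classes $F$ and $H+F$ are nef on $X$. Neither is ample, the second one being trivial on the five-dimensional variety $\Pi\cap X$. Hence $\Nef(X)=\langle F,H+F\rangle$, and $-K_X=H+2F$ is ample. The Hilbert series of $R/(g)$ is $1-t^2$ times that of $R$. This is $1+t$ times the series of Proposition \ref{hilb} for $n=9$, so $\vol_X=24\vol_{T_9}$. By Lemma \ref{twin} we can take $X'=\widetilde M_9$.

For $n\geq10$ we multiply the two nine-dimensional examples by $\PP^{n-9}$. If $L$ is the hyperplane class of the new factor, then $D+kL$ is nef exactly when $D$ is nef and $k\geq0$. Its volume is $\binom n9\vol(D)k^{n-9}$ for $k\geq0$, and zero for $k<0$. So all the required properties pass to the products.
\end{proof}

\begin{Remark}\label{last}
The pairs constructed above have the same volume function but not the same function $h^0$. For instance, for $n=8$ we have $h^0(X,H)=10$ and $h^0(M_8,H)=14$. Theorem \ref{th1} shows that the nef cone of a Fano manifold cannot be recovered from $h^0$ as a region of polynomiality. We have not excluded that it can be recovered from $h^0$ in some other way.
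\end{Remark}

\end{document}
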